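# A short proof of Seidel's conjectures in hyperbolic 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the volume of an ideal hyperbolic tetrahedron as a single integral depending explicitly on the determinant and the permanent of the doubly stochastic Gram matrix of its vertices. The integral is monotonic in both quantities by inspection. This gives a short proof of the theorem of O. Chavez Cussy and C. H. Grossi that settled Seidel's fourth conjecture in dimension 3. A proof of the first conjecture is included.

## 1. Introduction

A symmetric function of the roots of a polynomial can often be shown to be monotonic in the coefficients without finding the roots. For a simple example, take positive numbers $x,y,z$ with elementary symmetric functions $e_1,e_2,e_3$. The sum $\log(1+x)+\log(1+y)+\log(1+z)$ increases with each $e_j$ because it equals $\log(1+e_1+e_2+e_3)$. Solving the cubic first would only hide this. The volume of an ideal tetrahedron can be treated in the same spirit.

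Let $T$ be an ideal tetrahedron in the projective model of hyperbolic 3-space. Null vectors $v_1,\dots,v_4$ representing its vertices give a *Gram matrix* $G=[g_{jl}]$, $g_{jl}:=\langle v_j,v_l\rangle$. We choose them so that $G$ is *doubly stochastic*, that is, has non-negative entries and all row and column sums equal to $1$. This is possible whenever the vertices are pairwise distinct, and the resulting matrix is unique (see Section 3). As in [CGr], we consider only tetrahedra that have such a matrix. Put
$$\alpha:=\det G,\qquad\omega:=\sqrt{\operatorname{per}G},$$
where $\operatorname{per}G:=\sum_{\sigma\in S_4}\prod_j g_{j\sigma(j)}$ is the permanent.

J. J. Seidel's first and fourth conjectures [Sei] predict that the volume is determined by these invariants and is monotonic in each. Chavez Cussy and Grossi proved both. They showed that $(\alpha,\omega)$ determines $T$ up to isometry [CGr, Theorem 4.1]. Their main result [CGr, Theorem 6.10] is that the volume decreases in $\alpha$ and, for $\alpha\ne0$, increases in $\omega$. (Seidel had expected the opposite direction for the permanent.) Their proof, the only earlier one we know, solves a cubic trigonometrically and differentiates the volume through several changes of coordinates. It then establishes a logarithmic inequality by series expansion and describes the region of all pairs $(\alpha,\omega)$.

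We replace these steps by one identity (Theorem 5.3). For non-degenerate $T$,
$$\operatorname{vol}T=2\int_0^m\log\left(1+\frac{(m-u)(1+u^2)}{ku^2}\right)\frac{du}{1+u^2},\qquad m:=\sqrt{-\alpha},\quad k:=\frac{1+\alpha-2\omega}{\sqrt{-\alpha}}.\tag{1.1}$$
The right-hand side grows when $m$ grows or when $k>0$ shrinks, and the fourth conjecture follows at once (Theorem 6.1). We prove (1.1) by one partial fraction decomposition. The only fact about hyperbolic volume that we use is Milnor's formula, which is also the starting point of [CGr].

The statements in Sections 3 and 4 are contained in [CGr], and so is the idea of the proof of Theorem 4.1. We prove them here so that nothing depends on that paper. N. V. Abrosimov [Abr] studied the variant of Seidel's problem for the Gram matrix of the faces. Integral representations that display monotonicity in the elementary symmetric functions were used for entropy by Jozsa and Mitchison [JoM] and, with integrands that are logarithms of polynomials, by Sra [Sra]. Differentiating a sum of dilogarithms over the roots of a varying polynomial is a classical device going back to Abel and Rogers (see [Rog]). We have not found formula (1.1) in the literature.

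## 2. Preliminaries

**2.1. Hyperbolic 3-space.** Equip $V:=\mathbb R\times\mathbb C\times\mathbb R$ with the form
$$\langle(a,z,b),(a',z',b')\rangle:=ab'+a'b-2\operatorname{Re}(z\overline{z'})$$
of signature $---+$. The positive lines in $V$ form the projective model of $\mathbb H^3$, and the null lines are its ideal points. The standard isometry from the upper half-space $\mathbb C\times(0,\infty)$ sends $(z,h)$ to the line through $(1,z,|z|^2+h^2)$. Thus the ideal points $z\in\mathbb C$ and $\infty$ are represented by $n(z):=(1,z,|z|^2)$ and $n(\infty):=(0,0,1)$, and
$$\langle n(z),n(w)\rangle=|z-w|^2,\qquad\langle n(z),n(\infty)\rangle=1.\tag{2.1.1}$$
In particular, two ideal points are orthogonal exactly when they coincide.

An ideal tetrahedron is *degenerate* if its vertices lie on the boundary of one plane, that is, if their representatives are linearly dependent. Its volume and its Gram determinant then vanish. Otherwise the volume is positive and, by the signature of the form, the Gram determinant is negative.

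**2.2. Volume.** Suppose that the vertices of $T$ are pairwise distinct. After an isometry, they are $z_1,z_2,z_3,\infty$, where the Euclidean triangle $z_1z_2z_3$ has perimeter $1$. We call it the *triangle of* $T$. Its vertices are collinear exactly when $T$ is degenerate.

If $T$ is non-degenerate, the angle $\theta_j$ of this triangle at $z_j$ is the dihedral angle of $T$ along the vertical edge over $z_j$. Milnor's formula [Mil, Appendix] reads
$$\operatorname{vol}T=\Lambda(\theta_1)+\Lambda(\theta_2)+\Lambda(\theta_3),\qquad\Lambda(\theta):=-\int_0^\theta\log|2\sin t|\,dt.\tag{2.2.1}$$
The Lobachevsky function $\Lambda$ is continuous and $\Lambda(0)=\Lambda(\pi)=0$.

## 3. Ideal tetrahedra

**3.1. Lemma.** *A doubly stochastic Gram matrix of an ideal tetrahedron has the form*
$$G=\begin{bmatrix}0&r_3&r_2&r_1\\ r_3&0&r_1&r_2\\ r_2&r_1&0&r_3\\ r_1&r_2&r_3&0\end{bmatrix},\qquad r_1+r_2+r_3=1.$$
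*The numbers $x_j:=1-2r_j$ satisfy*
$$x_1+x_2+x_3=1,\qquad x_1x_2+x_2x_3+x_3x_1=1-2\omega,\qquad x_1x_2x_3=-\alpha.\tag{3.2}$$

**Proof.** The matrix is symmetric with zero diagonal. Subtracting the last two row sums from the first two gives $g_{12}=g_{34}$. Likewise $g_{13}=g_{24}$ and $g_{14}=g_{23}$. This gives the form of $G$ and the first equality in (3.2).

The vectors $(1,1,1,1)$, $(1,-1,-1,1)$, $(1,-1,1,-1)$, $(1,1,-1,-1)$ are eigenvectors with eigenvalues $1,-x_1,-x_2,-x_3$. Hence $\alpha=-x_1x_2x_3$.

In the permanent, the three double transpositions contribute $\sum r_j^4$ and the six 4-cycles contribute $2\sum_{j<l}r_j^2r_l^2$. So $\omega=\sum r_j^2$ and $\sum x_j^2=4\omega-1$, which yields the middle equality. ∎

**3.3. Lemma.** *If the vertices of $T$ are pairwise distinct, then $T$ has exactly one doubly stochastic Gram matrix, and $r_j$ is the length of the side opposite to $z_j$ in the triangle of $T$.*

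**Proof.** Call that length $\ell_j$. Take representatives $\lambda_jn(z_j)$, $j=1,2,3$, and $\lambda_4n(\infty)$. By (2.1.1),
$$g_{j4}=\lambda_j\lambda_4,\qquad g_{pq}=\lambda_p\lambda_q\ell_j^2\qquad\text{for }\{j,p,q\}=\{1,2,3\}.$$
The choice $\lambda_4:=\sqrt{\ell_1\ell_2\ell_3}$, $\lambda_j:=\ell_j/\lambda_4$ gives $g_{j4}=g_{pq}=\ell_j$, so the matrix is doubly stochastic. Conversely, any doubly stochastic choice has $r_j^2=g_{j4}g_{pq}=\lambda_1\lambda_2\lambda_3\lambda_4\ell_j^2$. The non-negative triples $(r_j)$ and $(\ell_j)$ are therefore proportional, and both have sum $1$. ∎

**3.4. Remark.** Suppose that $T$ has a doubly stochastic Gram matrix and that two of its vertices, say the first two, coincide. Then $r_3=0$, so the last two coincide as well. The first two rows of $G$ are proportional, hence equal, and $r_1=r_2=\frac12$. Thus $T$ consists of two distinct double points. Up to isometry and the order of the vertices, there is only one such tetrahedron.

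## 4. Proof of Seidel's first conjecture

**4.1. Theorem** [Seidel's Speculation 1]. *The pair $(\alpha,\omega)$ determines the ideal tetrahedron up to isometry and the order of its vertices.*

**Proof.** By (3.2), the $x_j$ are the roots of $X^3-X^2+(1-2\omega)X+\alpha$. So $(\alpha,\omega)$ determines $r_1,r_2,r_3$ up to order. If one of them vanishes, two vertices coincide and Remark 3.4 applies. Otherwise Lemma 3.3 determines the triangle of $T$ up to a Euclidean isometry, and every such isometry extends to the upper half-space. ∎

## 5. A volume formula

In this section $T$ is non-degenerate and $m,k$ are as in (1.1). The strict triangle inequalities give $0<x_j<1$, and $m^2=x_1x_2x_3<1$. Put $\tau_j:=\tan(\theta_j/2)$.

**5.1. Lemma.** *We have $\tau_j=m/x_j>m$, $\;k=8r_1r_2r_3/m>0$, and*
$$(\tau_1-u)(\tau_2-u)(\tau_3-u)=ku^2+(m-u)(1+u^2).\tag{5.2}$$

**Proof.** The triangle of $T$ has sides $r_j$ and semiperimeter $\frac12$, so the half-angle formula gives
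$$\tau_1^2=\frac{(\frac12-r_2)(\frac12-r_3)}{\frac12(\frac12-r_1)}=\frac{x_2x_3}{x_1}=\frac{m^2}{x_1^2},$$
and similarly for $\tau_2,\tau_3$. By (3.2),
$$\prod_j(\tau_j-u)=\frac1{m^2}\prod_j(m-x_ju)=m-u+\frac{1-2\omega}m\,u^2-u^3.$$
This is (5.2), since $(1-2\omega)/m=k+m$. At $u=m$ it gives $km^2=m\prod_j(1-x_j)=8mr_1r_2r_3$. ∎

**5.3. Theorem.** *The volume of a non-degenerate ideal tetrahedron equals*
$$F(m,k):=2\int_0^m\frac{\log f(u)}{1+u^2}\,du,\qquad\text{where}\quad f(u):=1+\frac{(m-u)(1+u^2)}{ku^2}.$$

**Proof.** Move the triangle of $T$ along a smooth path of non-degenerate triangles of perimeter $1$. A dot denotes the derivative along the path, with $u$ held fixed. By (5.2), $f(u)=\prod_j(\tau_j-u)/(ku^2)$, so
$$\frac{\dot f}f=\sum_j\frac{\dot\tau_j}{\tau_j-u}-\frac{\dot k}k.$$
This rational function of $u$ vanishes at $u=\pm i$, because $f(\pm i)=1$ all along the path. Dividing it by $1+u^2$ therefore creates no new poles. The quotient vanishes at infinity, so it is the sum of its principal parts:
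$$\frac2{1+u^2}\cdot\frac{\dot f}f=\sum_j\frac{2\dot\tau_j}{1+\tau_j^2}\cdot\frac1{\tau_j-u}=\sum_j\frac{\dot\theta_j}{\tau_j-u}.\tag{5.4}$$
(If some $\tau_j$ coincide, their residues simply add.)

We may differentiate $F$ under the integral sign. Indeed, $\log f=\log(u^2f)-2\log u$, where $u^2f$ is smooth in $(u,m,k)$ and positive for $0\le u\le m$, while $\log u$ is integrable and independent of the triangle. The moving endpoint contributes nothing, since $f(m)=1$. Using (5.4) and $1-m/\tau_j=1-x_j=2r_j$, we get
$$\dot F=\sum_j\dot\theta_j\int_0^m\frac{du}{\tau_j-u}=-\sum_j\dot\theta_j\log(2r_j)=-\sum_j\dot\theta_j\log(2\sin\theta_j).$$
The last equality holds because $\sum_j\dot\theta_j=0$ and, by the law of sines, $r_j/\sin\theta_j$ does not depend on $j$. By (2.2.1), the right-hand side is the derivative of $\operatorname{vol}T$. The admissible triples $(r_1,r_2,r_3)$ form a convex set, so $F-\operatorname{vol}T$ is constant.

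To find the constant, let $(r_1,r_2,r_3)\to(\frac14,\frac14,\frac12)$. The angles tend to $0,0,\pi$, so $\operatorname{vol}T\to0$. Also $m\to0$ and $k=8r_1r_2r_3/m\to\infty$. Once $k\ge2$, we have
$$0\le F\le2\int_0^m\log(1+u^{-2})\,du\to0.$$
Hence the constant is zero. ∎

## 6. Proof of Seidel's fourth conjecture

**6.1. Theorem** [Seidel's Speculation 4, as corrected in [CGr]]. *Let $T,T'$ be ideal tetrahedra with invariants $(\alpha,\omega)\ne(\alpha',\omega')$. If $\alpha'\le\alpha$, $\omega'\ge\omega$, and $\alpha'\ne0$, then*
$$\operatorname{vol}T'>\operatorname{vol}T.$$
*In particular, the volume is strictly decreasing in $\alpha$ for fixed $\omega$, and strictly increasing in $\omega$ for fixed $\alpha\ne0$. For $\alpha=0$ it vanishes.*

**Proof.** If $\alpha=0$, then $T$ is degenerate and $\operatorname{vol}T=0<\operatorname{vol}T'$. Otherwise both tetrahedra are non-degenerate, $m'\ge m$, and
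$$0<k'm'=1+\alpha'-2\omega'<1+\alpha-2\omega=km.$$
Hence $0<k'<k$. In passing from $T$ to $T'$, the positive integrand in (1.1) strictly increases on $(0,m)$, and the interval of integration does not shrink. ∎

**6.2. Remark.** The strict signs of the partial derivatives [CGr, Proposition 6.7] also follow. Let $Q(u)$ be the cubic (5.2), which is positive on $[0,m]$. Then
$$\frac{\partial F}{\partial m}=2\int_0^m\frac{du}{Q(u)}>0,\qquad\frac{\partial F}{\partial k}=-\frac2k\int_0^m\frac{m-u}{Q(u)}\,du<0.$$
Since
$$\frac{\partial m}{\partial\alpha}=-\frac1{2m},\qquad\frac{\partial k}{\partial\alpha}=\frac1m+\frac k{2m^2},\qquad\frac{\partial m}{\partial\omega}=0,\qquad\frac{\partial k}{\partial\omega}=-\frac2m,$$
we obtain $\partial\operatorname{vol}/\partial\alpha<0$ and $\partial\operatorname{vol}/\partial\omega>0$.
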